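# Front velocity and the onset of propagation failure in the A+B → 2A reaction under subdiffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the reaction A+B → 2A, with or without its back reaction, among continuous time random walkers with waiting time density $\psi(t)\propto t^{-1-\alpha}$, $0<\alpha<1$. Leading edge analysis allows every front velocity down to zero and does not say which is realized. We determine the velocity for a large number $N$ of particles per site, in every dimension and uniformly in time. In one dimension its mean value up to time $t$ is $\sigma/\operatorname{arcosh}[1/\tilde\psi(\sigma)]$ with $\sigma=k[1-(1-\alpha)\ln t/\ln N]_+$, where $k$ is the reaction rate and the error in $\sigma$ is $O(\ln\ln N/\ln N)$. The front thus decelerates logarithmically, not as a power of time, and propagation fails at times $N^{1/(1-\alpha)+o(1)}$.

## I. Introduction

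In porous and crowded media, trapping makes transport subdiffusive, and the ability of such a medium to carry a reaction front has been debated for some time. Froemberg, Schmidt-Martens, Sokolov and Sagués [1] considered A+B → 2A with mass action kinetics inside compartments and continuous time random walks (CTRW) between them. They found a zero minimal front velocity and read this as a sign of propagation failure. A Hamilton-Jacobi calculation gave the same answer [2].

Simulations then indicated $v\propto t^{(\alpha-1)/2}$ for slow reactions and $v\propto t^{\alpha-1}$ for fast ones [3], although the first exponent drifts in longer runs [4]. Ref. [5] explained these laws, by a crossover argument and an approximate ansatz, as an intermediate continuous regime and a final fluctuation dominated one. For the reversible reaction, a different mesoscopic equation gave a constant velocity [6]. None of these works proves a law of motion for the front.

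Under normal diffusion the picture is clear. The Fisher-Kolmogorov-Petrovskii-Piskunov (FKPP) equation selects the velocity $2\sqrt{Dk}$, and a finite number $N$ of particles per site lowers it by an amount of order $1/\ln^2N$ [7,8]. For Markovian walkers reacting on contact, linear growth and a limit shape were proved by Kesten and Sidoravicius [9].

Here we treat the compartment model underlying Ref. [1] directly, with no closure or linearization. We show that the velocity is governed by $\ln t/\ln N$, so that the particle number enters at leading order. The result gives the velocity, the shape of the converted region and the time of failure, and it is the same for the reversible reaction.

The closest precursor of the mechanism is the heuristic study by Cohen and Kessler [10] of Markovian hops with exponentially distributed lengths, where a density cutoff matters most when hops are rare. Alternation of rare seeding and growth on the time scale $\ln N$ also appears in models of selective sweeps [11].

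## II. The A+B → 2A reaction under subdiffusion

### A. General considerations

At time zero each site of $\mathbb Z^d$ holds an independent Poisson number of particles with mean $N\ge1$. The particles perform independent CTRWs, each starting with a fresh waiting time and jumping to uniformly chosen nearest neighbors. The waiting time density satisfies $\psi(t)\sim{\rm const}\cdot t^{-1-\alpha}$ as $t\to\infty$, and its Laplace transform is $\tilde\psi$. Reactions do not affect the motion.

All particles are B until a time $t_a\ge0$, when those at the origin are turned into A. Let $A_x$ be the number of A-particles at $x$. Each B at $x$ becomes A at rate $kA_x/N$, and each A becomes B at rate $k_1(A_x-1)/N$, with $k>0$ and $k_1\ge0$. The stable concentration is $q=k/(k+k_1)$. Ref. [1] corresponds to $k_1=0$, $t_a=0$, $d=1$.

We realize these rates with independent Poisson processes:

- Each ordered pair of particles has *contacts* at rate $k/N$. At a contact, the first particle converts the second if it is an A and they share a site.
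- Each particle has *marks* $(t,u)\in[0,\infty)^2$ with intensity $k_1\,dt\,du$. An A at $x$ reverts at a mark if $u\le(A_x-1)/N$.

Below, $c$ and $C$ are positive constants depending only on $d,\psi,k,k_1$, and $|\cdot|$ is the maximum norm. Let $U(t)$ be the mean number of jumps of one particle up to time $t$. By translation invariance, jumps out of a given site have mean measure $N\,U(dt)$, and so do jumps into it. The strong renewal theorem, which holds for our $\psi$ (see Sec. 1.4 of Ref. [12]), gives

$$c\,t^{\alpha-1}\le U(t+1)-U(t)\le C\,t^{\alpha-1}\quad\text{for large }t. \tag{1}$$

Put $\varphi(\lambda)=d^{-1}\sum_i\cosh\lambda_i$. For $\sigma>0$ define the compact convex sets

$$\Gamma(\sigma)=\{\lambda:\varphi(\lambda)\tilde\psi(\sigma)\le1\},\qquad \mathcal K(\sigma)=\{v:\lambda\cdot v\le\sigma\text{ for all }\lambda\in\Gamma(\sigma)\},$$

and let $\mathcal K(\sigma)$ be empty for $\sigma\le0$. Jensen's inequality gives $\gamma\Gamma(\sigma)\subset\Gamma(\gamma\sigma)$ for $0<\gamma\le1$, so $\mathcal K$ increases with $\sigma$. We write

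$$L=\ln N,\qquad \eta=\frac{\ln L}{L},\qquad \sigma_t=k\Big[1-(1-\alpha)\frac{\ln(t_a+t)}{L}\Big]_+ .$$

Let $\mathcal V(t)$ be the set of sites visited by an A up to time $t_a+t$. Let $\mathcal C(t)$ be the set of converted sites, those with $|A_x(t_a+t)/N-q|\le1/L$.

**Theorem.** *For all sufficiently large $N$ and any $t_a\ge0$, with probability at least $1-e^{-cL^2}$, the following holds simultaneously for all $t\ge L^{11/(1-\alpha)}$:*

$$\mathbb Z^d\cap\Big(1-\frac CL\Big)t\,\mathcal K(\sigma_t-C\eta)\ \subset\ \mathcal C(t)\ \subset\ \mathcal V(t)\ \subset\ \Big(1+\frac CL\Big)t\,\mathcal K(\sigma_t+C\eta). \tag{2}$$

In one dimension $\mathcal K(\sigma)=[-V(\sigma),V(\sigma)]$, where

$$V(\sigma)=\frac{\sigma}{\operatorname{arcosh}[1/\tilde\psi(\sigma)]},\qquad V(0)=0.$$

Thus, if $N\to\infty$ with $t$ as in the theorem and $\ln(t_a+t)/\ln N\to\beta$, the front position divided by $t$ tends in probability to

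$$v=V\big(k[1-(1-\alpha)\beta]_+\big). \tag{3}$$

This is positive exactly when $\beta<1/(1-\alpha)$, so the failure time is $t_N=N^{1/(1-\alpha)}$ on the logarithmic scale.

Define $\tau$ by $1-\tilde\psi(u)\sim(\tau u)^\alpha$ as $u\to0$, and put $D_\alpha=1/(2d\tau^\alpha)$. As $\sigma\to0$, the set $\mathcal K(\sigma)$ is asymptotically a ball of radius $\sqrt{D_\alpha\sigma^{2-\alpha}}$. For slow reactions and $t_a=0$, Eq. (3) therefore becomes

$$v\simeq\sqrt{D_\alpha k^{2-\alpha}}\,\Big(1-\frac{\ln t}{\ln t_N}\Big)^{1-\alpha/2},\qquad t<t_N .$$

In the proof, an event is called *negligible* if its probability is at most $e^{-cL^2}$. A union of $N^{O(1)}$ such events is again negligible.

### B. The leading edge: upper bound

A *chain* from $(z,t_1)$ to $(x,t)$ is a sequence of distinct particles with the following properties. The first is at $z$ at time $t_1$, and the last is at $x$ at time $t$. Each hands over to the next by a contact on a common site, at increasing times in $(t_1,t]$.

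Tracing conversions backwards and erasing repetitions shows that every A at time $t$ ends a chain that starts from an A at time $t_1\ge t_a$. This holds for any $k_1$.

Counting chains, as in Ref. [9], amounts to linearization and misses the effect of $N$. We count only the particles that move, and treat the handovers on each site by a fractional moment, a device familiar from disordered systems [13].

**Lemma 1.** *Let $0\le\theta\le1$, $\sigma>k\theta$ and $\varphi(\lambda)\tilde\psi(\sigma)<1$. Put*

$$G=\frac{\varphi(\lambda)}{1-\varphi(\lambda)\tilde\psi(\sigma)},\qquad J=\sup_{a\ge t_1}\int_a^\infty e^{-(\sigma-k\theta)(b-a)}\,U(db),$$

*and suppose $N^{1-\theta}GJ\le1/2$. For any $z$ and $r>0$, the probability of a chain from $(z,t_1)$ to some $(x,t)$ with $\lambda\cdot(x-z)-\sigma(t-t_1)\ge r$ is at most $Ne^{-r}$.*

*Proof.* Call a particle a *mover* if it jumps while carrying the chain. Since $r>0$, there are $n\ge1$ movers. While carrying the chain, mover $l$ makes its first jump at time $b_l$, out of site $x_{l-1}$. It makes its last jump at time $a_l\ge b_l$, into site $x_l$. Here $x_0=z$ and $x_n=x$. Put $a_0=t_1$ and $\Delta_l=b_l-a_{l-1}>0$. The movers, with these jumps singled out, form the *skeleton* of the chain.

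We sum over skeletons by the multivariate Mecke formula [14]. It states that the expected sum over tuples of distinct points of a Poisson process is an integral against the product intensity, with those points added to an independent copy of the process.

Fix a skeleton. For $l\ge2$, movers $l-1$ and $l$ must be linked on site $x_{l-1}$ during $(a_{l-1},b_l)$, through some number $j\ge0$ of other particles. Each of these contributes the density $N$, and each contact the rate $k/N$. All particles and pairs are distinct, so the expected number of ways to complete the skeleton is at most

$$\prod_{l=2}^n\ \sum_{j\ge0}N^j\Big(\frac kN\Big)^{j+1}\frac{\Delta_l^{j+1}}{(j+1)!}\le\prod_{l=2}^n\frac{e^{k\Delta_l}}N .$$

Since $\min(1,y)\le y^\theta$, the probability that a completion exists is at most $N^\theta\prod_{l=1}^n(e^{k\Delta_l}/N)^\theta$.

The condition on the end point implies

$$1\le e^{-r}\prod_{l=1}^n e^{-\sigma\Delta_l}\,e^{\lambda\cdot(x_l-x_{l-1})-\sigma(a_l-b_l)} .$$

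We multiply the last two bounds and integrate over the movers in the order $l=n,\dots,1$. The departure at $b_l$ has intensity $N\,U(db_l)$, and the subsequent motion is a fresh CTRW. Summing the last exponential over the number $j\ge1$ of jumps gives $\sum_j\varphi(\lambda)^j\tilde\psi(\sigma)^{j-1}=G$. Each mover therefore contributes at most $N^{1-\theta}GJ$. The total is at most $N^\theta e^{-r}\sum_{n\ge1}2^{-n}$. ∎

*A rough bound.* Take $\theta=1$, $t_1=t_a$ and $\lambda=\pm e_i$, the unit vectors. The function $U$ is uniformly continuous by (1), so $J\to0$ as $\sigma\to\infty$, uniformly in $t_a$. The lemma then applies with a constant $\sigma=\kappa$. In particular, chains reach only finitely many sites in finite time, and the process is well defined. With $r=L^2$ we get, outside a negligible event,

$$\mathcal V(t)\subset\{|x|\le\kappa t+L^2\}\quad\text{for all }t\ge0. \tag{4}$$

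*The sharp bound.* Consider $t\in[T,2T]$, where $T=2^jL^{11/(1-\alpha)}$ and $j\ge0$. Let $\theta$ be the smallest nonnegative number with

$$N^{1-\theta}(t_a+T)^{\alpha-1}\le L^{-6}.$$

Then $\theta\le1$ and $k\theta\le\sigma_t+C\eta$. Choose

$$\bar\sigma=k\theta+1/L,\qquad \sigma=\bar\sigma(1+1/L),\qquad t_1=t_a+T/L^2 .$$

For $\lambda\in\Gamma(\bar\sigma)$ we have $|\lambda|\le C$ and $G\le[\tilde\psi(\bar\sigma)-\tilde\psi(\sigma)]^{-1}\le CL^2$. By (1),

$$J\le CL\,t_1^{\alpha-1}\le CL^3(t_a+T)^{\alpha-1}.$$

Hence $N^{1-\theta}GJ\le C/L\le1/2$.

For each $|x|\le3\kappa T$, let $\lambda_x$ maximize $\lambda\cdot x$ over $\Gamma(\bar\sigma)$. Apply Lemma 1 with $r=T/L^2$ to every such $\lambda_x$ and every $|z|\le\kappa T/L^2+L^2$. The exceptional probability is at most $(CT)^{2d}Ne^{-T/L^2}$. Its sum over $T$ is negligible, since $T/L^2\ge\sqrt T\ge L^5$.

By (4), any $x\in\mathcal V(t)$ either is one of these $z$ or is reached by a chain from one of them. In both cases

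$$\lambda_x\cdot x\le\sigma t+CT/L^2\le(1+C/L)\,\bar\sigma t,$$

where we used $\bar\sigma\ge1/L$. Thus $x\in(1+C/L)\,t\,\mathcal K(\bar\sigma)$, which proves the last inclusion in (2).

*Fixed $N$.* Lemma 1 also shows that the velocity tends to zero at every $N$. Take $\theta=0$, a small $\sigma$, $\lambda=\pm c\sigma^{\alpha/2}e_i$, and $t_1$ so large that $NGJ\le1/2$. Only finitely many sites are visited before $t_1$. Hence almost surely $\limsup_t\max_{x\in\mathcal V(t)}|x|/t\le C\sigma^{1-\alpha/2}$, and $\sigma$ is arbitrary.

### C. The interior of the front: lower bound

The middle inclusion in (2) is immediate, and the left set is empty if $t_a+t\ge t_N$. We therefore need only sites with $|x|\le t_N^2$ and times up to $2t_N$. Reactions are considered from time $t_a$ on. Set

$$h=NL^{-4},\qquad m=\lceil L^4\rceil,\qquad H=\lceil L/k\rceil+2,\qquad t_0=\lceil L^{8/(1-\alpha)}\rceil .$$

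For an integer $n\ge t_0$, call $(x,n)$

- *hot* if $A_x\ge h$ at some time in $[n-1,n]$;
- *seeded* if $A_x\ge m$ throughout $[n,n+1]$.

The *residents* of $(x,n)$ are the particles that stay at $x$ throughout $[n-1,n+L^2]$. The other particles that are at $x$ at some time in this window are *visitors*. By (1), their numbers are Poisson with means $N(1-O(L^{-6}))$ and $O(NL^{-6})$, respectively. Outside a negligible event, the number $M$ of residents satisfies $|M-N|\le NL^{-5}$ and there are at most $NL^{-5}$ visitors, for all $(x,n)$. In particular, no site then holds more than $2N$ particles.

**Lemma 2 (local kinetics).** *Outside a negligible event:*

*(a) If $(x,n)$ is hot, then $A_x\ge h/2$ on $[n,n+1]$, and $|A_x/N-q|\le1/L$ on $[n+L,n+L^2]$.*

*(b) If $(x,n)$ is seeded, then $(x,n')$ is hot for some $n<n'\le n+H$.*

*Proof.* (a) Condition on the trajectories. The number $j$ of residents of type A rises at rate $kA_x(M-j)/N$ and falls at rate $k_1j(A_x-1)/N$. Also $0\le A_x-j\le NL^{-5}$.

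Write $j/N$ as a Lipschitz function $f$ plus a martingale starting from zero. The martingale has jumps of size $1/N$ at total rate $O(N)$. By the exponential martingale inequality, its modulus stays below $L^{-5}$ during the window, up to a negligible event. Hence

$$\dot f=kf(1-f/q)+O(L^{-5}),\qquad |A_x/N-f|\le2L^{-5}.$$

At some time in $[n-1,n]$ we have $f\ge\frac34L^{-4}$. Whenever $f\ge\frac12L^{-4}$ and $|f-q|\ge L^{-2}$, the error term is less than half the logistic term in modulus. So $f$ stays above $\frac34L^{-4}$, and after a time $O(\ln L)$ it stays within $L^{-2}$ of $q$.

(b) Call a resident *safe* if it has no mark with $u\le L^{-4}$ during $[n,n+H]$. Up to a negligible event there are at least $N(1-L^{-2})$ safe residents. Condition on trajectories and marks.

As long as $A_x<h$, safe residents cannot revert. The number $j$ of those of type A then rises at rate at least $k'A_x$, where $k'=k(1-2L^{-2})$. During $[n,n+1]$ this rate is at least $k'm$. Up to a negligible event, either $A_x$ reaches $h$ or $j$ reaches $j_0=\lceil km/2\rceil$ by time $n+1$.

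The further time needed for $A_x$ to reach $h$ is dominated by

$$\Theta=\sum_{j_0\le j<h}\frac{E_j}{k'j},$$

with independent unit exponential variables $E_j$. Its mean is at most $(\ln h)/k'\le L/k$. Using $-\ln(1-y)\le y+y^2$ for $0\le y\le\frac12$,

$$\mathbb E\,e^{L^2\Theta}\le\exp\Big[\frac{L^3}k+\sum_{j\ge j_0}\frac{L^4}{(k'j)^2}\Big]\le Ce^{L^3/k}.$$

Thus the event $\Theta>L/k+1$ is negligible. ∎

Next we find rare flights that go far enough to make up for the delay $H$.

**Lemma 3 (flights).** *There is a constant $r_0\ge2$ with the following property. Let $1/L\le\sigma\le k$ and $\varphi(\lambda)\tilde\psi(\sigma)=1$. Let $X(r)$ be a CTRW that jumps off the origin at $r=0$. Then there are $y\in\mathbb Z^d$ and an integer $0\le s\le CL^3$ with*

$$\lambda\cdot y\ge\sigma(s+H+2)$$

*such that, with probability at least $N^{-\sigma/k}L^{-2d-6}$,*

1. *$X=y$ throughout $[s,s+2]$;*
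2. *$|X(r)|\le CL^2$ for $r\le s+2$;*
3. *$\lambda\cdot X(r)\ge\sigma(r+3)$ for $r_0\le r\le s+2$.*

*Proof.* Since $1-\tilde\psi(\sigma)\ge c\sigma$, we have $c\sigma\le|\lambda|\le C$. We follow $\Phi(r)=\lambda\cdot X(r)-\sigma r$ through three stages.

*First stage.* Let $w_*$ be the essential infimum of the waiting time. For a constant $c_0>0$,

$$\sigma w_*\le-\ln\tilde\psi(\sigma)\le\ln\cosh|\lambda|\le(1-2c_0)|\lambda| .$$

Choose a constant $\delta>0$ with $\sigma\delta\le c_0|\lambda|$. A wait of at most $w_*+\delta$, followed by a jump $e$ with $\lambda\cdot e=|\lambda|$, raises $\Phi$ by at least $c_0|\lambda|$. A bounded number of these steps brings $\Phi$ above $|\lambda|+6\sigma$. This takes at most a constant time $r_0$ and has probability at least $c$.

*Second stage.* Let $W_j$ be the change of $\Phi$ over the next $j$ waits and jumps. Let $\nu$ be the first $j$ with $W_j\ge\sigma H$. The martingale $e^{W_j}$ has mean one and tends to zero almost surely. Up to $\nu$ it is bounded by $e^{\sigma H+|\lambda|}$. Optional stopping gives

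$$\mathbb P(\nu<\infty)\ge e^{-\sigma H-|\lambda|}\ge cN^{-\sigma/k}.$$

By the Cauchy-Schwarz inequality,

$$\big(\mathbb E\,e^{W_1/2}\big)^2\le\frac{1+\varphi(\lambda)}2\,\tilde\psi(\sigma)=\frac{1+\tilde\psi(\sigma)}2\le1-\frac cL .$$

Hence $\mathbb P(W_j\ge0)\le e^{-cj/L}$. For $j_1=\lceil CL^2\rceil$ with $C$ large, it follows that $\mathbb P(\nu\le j_1)\ge cN^{-\sigma/k}$.

On this event, restart the walk at its minimum before $\nu$. The restarted walk reaches $\sigma H$ within $j_1$ steps without becoming negative. There are at most $j_1$ possible restarting indices, so

$$\mathbb P(\nu\le j_1,\ W_j\ge0\text{ for all }j\le\nu)\ge cN^{-\sigma/k}L^{-2}.$$

We require this event. Then $\Phi\ge6\sigma$ throughout the second stage, because $\Phi$ decreases between jumps and changes by at most $|\lambda|$ at a jump.

*Third stage.* Require that the next wait exceed 3. Let $y$ be the position during this wait, and let $s$ be its starting time rounded up. Then $X=y$ and $\Phi\ge\sigma(H+3)$ from the start of the wait until time $s+2$. Properties 1–3 and the bound on $\lambda\cdot y$ follow.

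Finally, $\sigma s\le\lambda\cdot y\le CL^2$, so $s\le CL^3$. The pair $(y,s)$ thus takes at most $CL^{2d+3}$ values, and one of them has the stated probability. ∎

**Lemma 4 (relay).** *Fix $(x,n)$, and $\sigma,\lambda$ as in Lemma 3, with*

$$N^{1-\sigma/k}\,n^{\alpha-1}\ge L^{2d+16}. \tag{5}$$

*Outside a negligible event, if $(x,n)$ is hot, then:*

*(a) There is a hot $(x',n')$ with $1\le n'-n\le CL^3$, $|x'-x|\le CL^2$ and $\lambda\cdot(x'-x)\ge\sigma(n'-n)$.*

*(b) For each neighbor $x'$ of $x$ there is a hot $(x',n')$ with $1\le n'-n\le H+2$.*

*Proof.* Call a particle a *carrier* if

- it stays at $x$ during $[n,n+1]$ and next jumps at a time $b\in(n+1,n+2]$;
- starting with this jump, it performs the flight of Lemma 3;
- it has no mark with $u\le2$ in $[n,n+2+r_0]$, and none with $u\le L^{-4}$ in $[n,n+s+3]$.

Fix a constant $g$ such that $\psi\ge c$ on $[g+1,g+3]$. By considering a previous jump in $(n-g-1,n-g]$ and using (1), we see that the timing in the first condition has probability at least $cn^{\alpha-1}$. The condition on marks has probability at least $c$. By (5), the number of carriers is Poisson with mean at least $cL^{10}$. Up to a negligible event it exceeds $L^9$.

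Condition on trajectories and marks. By Lemma 2(a), each carrier of type B is converted at rate at least $kL^{-4}/2$ during $[n,n+1]$, and no carrier reverts in this interval. While fewer than $m$ carriers are A, the total conversion rate is at least $kL^5/4$. So, up to a negligible event, at least $m$ carriers are A at time $n+1$. There are now two cases.

If none of them reverts by time $n+s+3$, then $(x+y,n+s+2)$ is seeded. Lemma 2(b) gives a hot $(x+y,n')$ with $n'-n\le s+H+2$, as required.

Otherwise one of them reverts at a time $b+r\le n+s+3$. The condition on marks forces $r_0<r\le s+2$. It also forces the site of that carrier to hold at least $h$ A-particles just before the reversion. Hence $(x+X(r),n')$ is hot for $n'=\lceil b+r\rceil\le n+r+3$. Properties 2 and 3 give (a) in this case too.

For (b), use instead the flight consisting of one jump to $x'$ and a wait longer than 2, with $s=0$. It has probability at least $c$, and the second case cannot occur. ∎

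*Starting the relay.* We claim that, outside a negligible event, $(0,n_0)$ is hot for some $t_0\le n_0\le t_a+t_0+H$. If $t_a\ge t_0$, take $n_0=\lceil t_a\rceil$.

If $t_a<t_0$, consider the $M_0$ particles that stay at the origin during $[0,t_0+1]$. The mean of $M_0$ is at least $cNt_0^{-\alpha}$, so we may assume $M_0\ge\sqrt N$. All of them are A at time $t_a$. The number $j$ of them that are A rises at rate $kA_0(M_0-j)/N$ and falls at rate at most $k_1jA_0/N$.

For $j\le j_*=\lfloor kM_0/(k+2k_1)\rfloor$, the first rate is at least twice the second. In this range $2^{-j}$ is a supermartingale, so an excursion below $j_*$ reaches $m$ with probability at most $2^{m+1-j_*}$. The expected number of downward steps before $t_0+1$ is $O(Nt_0)$. Hence $(0,t_0)$ is seeded up to a negligible event, and Lemma 2(b) proves the claim.

*Steering the relay.* Fix an integer $t\ge L^{11/(1-\alpha)}-1$ and put $\sigma=\sigma_t-k(2d+16)\eta$. We may assume $\sigma\ge1/L$, since otherwise the left set in (2) is empty on $[t,t+1]$ for large $C$. Condition (5) then holds for all $t_0\le n\le t_a+t$.

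Let $t'=(1-3/L)t$. Take a lattice site $x_*\in t'\mathcal K(\sigma)$ and put $v=x_*/t'$. We steer towards $x_*$ by Blackwell's approachability argument [15].

Start from $(x_0,n_0)=(0,n_0)$. Given a hot point $(x_j,n_j)$, let $z_j=x_j-v(n_j-n_0)$. Choose $\lambda$ on the boundary of $\Gamma(\sigma)$ in the direction of $-z_j$, or in a fixed direction if $z_j=0$. Lemma 4(a) supplies the next hot point.

Since $\lambda\cdot v\le\sigma$, we have $\lambda\cdot(z_{j+1}-z_j)\ge0$, and therefore $z_j\cdot(z_{j+1}-z_j)\le0$. In the Euclidean norm,

$$\|z_{j+1}\|^2\le\|z_j\|^2+CL^6 .$$

Stop when $n_j\ge n_0+t'$, which takes at most $t$ steps. Then $\|x_j-x_*\|\le CL^3\sqrt t$. Steps to neighboring sites, from Lemma 4(b), now reach $x_*$ by time

$$n_0+t'+CL^4\sqrt t\le t_a+t-t/L .$$

Stepping back and forth between $x_*$ and a neighbor gives a hot $(x_*,n)$ with $L\le t_a+t-n\le L+2H+4$. By Lemma 2(a), $x_*$ is converted throughout $[t_a+t,\,t_a+t+1]$.

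The parameters $\sigma$ and $\lambda$ are determined by $t$, $x_*$, $n_0$ and the current hot point. Only $N^{O(1)}$ instances of Lemma 4 can therefore be called upon, and the union of their exceptional events is negligible. This proves the first inclusion in (2) and completes the proof of the theorem. ∎

## III. Comparison with related approaches

*Leading edge linearization.* For unit lattice spacing, the dispersion relation of Ref. [1] factorizes as

$$(\lambda v-k)\big[(1+\lambda^2/2)\,\tilde\psi(\lambda v)-1\big]=0 .$$

It has a reaction root $\lambda_r=k/v$ and a transport root $\lambda_t$. On the lattice, $1+\lambda^2/2$ is replaced by $\cosh\lambda$. The roots remain real for arbitrarily small $v$, which is why the minimal velocity is zero. At $v=V(\sigma)$ the transport root is $\sigma/v$. To leading order, Eq. (3) is thus the selection rule

$$\frac{\lambda_t}{\lambda_r}=1-(1-\alpha)\frac{\ln(t_a+t)}{\ln N}.$$

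The front starts at the velocity $V(k)$, where the two roots coincide, and then sweeps through all smaller velocities. Each $v\in(0,V(k))$ also occurs as a steady velocity. It suffices to start the front in a medium of age $t_a=N^\beta$, with $\beta$ given by (3), and to observe it for $L^{11/(1-\alpha)}\le t\le t_a$.

The rule has a simple heuristic reading. At a distance $z$ ahead of the front there are about $Ne^{-\lambda_rz}$ trapped A-particles and $Nt^{\alpha-1}e^{-\lambda_tz}$ mobile ones. The trapped population grows from seeds supplied by the mobile one, so both must fall to one particle at the same $z$.

*Crossover arguments.* The law $v\propto t^{(\alpha-1)/2}$ of Refs. [3,5] follows from inserting $D\propto t^{\alpha-1}$ into the FKPP velocity. It cannot be the intermediate asymptotics at large $N$. Between times $N^{\beta_1}$ and $N^{\beta_2}$ with $0<\beta_1<\beta_2<1/(1-\alpha)$, it predicts a drop by a power of $N$, whereas (3) gives a bounded factor. Jumps do become rare, but a particle that has just jumped starts afresh and can make many more. This conclusion concerns large $N$ and does not contradict simulations at moderate concentrations.

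*The Markovian case.* There the velocity deficit due to discreteness is of order $1/\ln^2N$ and does not grow with time [7,8]. Here, for $t_a=0$ and $\ln\ln N\ll\ln t\ll\ln N$, it is asymptotically $(1-\alpha)kV'(k)\ln t/\ln N$.

*The reversible reaction.* The rate $k_1$ changes the concentration behind the front and the constants in (2), but not the limit (3). Reversibility alone therefore does not produce the constant velocity of Ref. [6]. This agrees with Ref. [16], which traces that velocity to new waiting times being assigned to newly formed particles.

## IV. Conclusion

We have determined the motion of the A+B → 2A front among subdiffusive particles at large concentration, in all dimensions and with or without the back reaction. The converted region is $t\,\mathcal K(\sigma_t)$, up to an error $O(\ln\ln N/\ln N)$ in $\sigma_t$ and a relative error $O(1/\ln N)$. The propagation failure suggested in Ref. [1] does occur, but only at times $N^{1/(1-\alpha)+o(1)}$. Before that, the velocity decreases logarithmically according to Eq. (3).

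The theorem is asymptotic in $N$. We have not optimized its constants or the power of $\ln N$ in the initial time, and it does not give the decay law of the velocity after $t_N$.
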